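\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Dt}{\mathcal D_t}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tg}{\bar\nabla}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathsf V}
\newcommand{\Sv}{\mathsf S}
\newcommand{\tn}{\tilde\nu}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega_t}
\newcommand{\Ga}{\Gamma_t}

\begin{document}
\title[A velocity criterion for ideal MHD with surface tension]{A blow-up criterion in terms of the velocity alone for the incompressible ideal MHD equations with surface tension and a closed free surface}
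\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori estimates and a blow-up criterion for the three-dimensional free boundary incompressible ideal magnetohydrodynamics equations with surface tension, in a bounded domain of arbitrary topology, under a hypothesis on the velocity alone. If $\nabla v\in L^1_tC^\alpha$ for some $\alpha>0$ and the free surface does not touch itself, then the solution stays regular. Nothing is assumed about the magnetic field, the current density or the curvature. The same conclusion holds under a hypothesis on the total pressure alone. The proof recovers the missing quantities from the velocity by two space-time estimates. The mean curvature is obtained by averaging the momentum equation over a capillary time scale, and the gradient of the magnetic field by a Ne\v{c}as inequality along the field lines.
\end{abstract}

\maketitle
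\tableofcontents

\section{Introduction}
We study the free boundary problem of incompressible ideal magnetohydrodynamics (MHD) with surface tension,
\begin{equation}\label{e:mhd}
\begin{cases}
\Dt v+\nabla p=H\cdot\nabla H,\quad \Dt H=H\cdot\nabla v,&\text{in }\Om,\\
\dive v=\dive H=0,&\text{in }\Om,\\
H\cdot\nu=0,\quad p=\A,\quad v_n=V_{\Ga},&\text{on }\Ga.
\end{cases}
\end{equation}
Here $\Om\subset\R^3$ is bounded and connected, $v$ is the velocity, $H$ the magnetic field, $p$ the total pressure, and $\Dt=\partial_t+v\cdot\nabla$. The surface $\Ga=\partial\Om$ has outer normal $\nu$, second fundamental form $B$, mean curvature $\A$ and normal velocity $V_{\Ga}$, and $v_n=v\cdot\nu$. We call a solution \emph{regular} on $[0,T)$ if $v,H\in C^0_tH^6(\Om)$ and $\Ga\in C^0_tH^7$ is embedded. This is the class of Hao and Yang \cite{HY}.

They showed that a regular solution can break down only by self-intersection, by a loss of regularity of the curvature or of the normal velocity, or by the growth of the $H^4$ norms of $v$ and $H$. We show that all the alternatives except the first can be replaced by the divergence of one time integral, which involves only $v$.

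\subsection{Energy functionals}
Dots denote material derivatives, $\partial_H=H\cdot\nabla$, and $\|\cdot\|_s$ is the norm of $L^s(\Om)$. The tangential gradient is $\tg$, and $\nu\cdot\tg\phi$ is the map $\xi\mapsto\nu\cdot\partial_\xi\phi$ on tangent vectors. For $l=2,3$ we use
\begin{equation*}
e_l=\frac12\Big(\|\Dt^lv\|_2^2+\|\Dt^lH\|_2^2+\|\nu\cdot\tg\Dt^{l-1}v\|_{L^2(\Ga)}^2\Big)+\sum_\pm\|\curl(v\pm H)\|_{H^l(\Om)}^2 .
\end{equation*}
These are variants of the functionals in \cite{JL,HY,LY}, and reflect the capillary scaling $\Dt\sim\nabla^{3/2}$. They will control, respectively,
\begin{align*}
N_2&=1+\|(v,H)\|_{H^3}+\|p\|_{H^{5/2}}+\|\nabla^2p\|_{L^2(\Ga)}+\|\dot p\|_{H^1}+\|\ddot v\|_2,\\
N_3&=1+\|(v,H)\|_{H^4}+\|\dot v\|_{H^3}+\|\dot p\|_{H^{5/2}}+\|\nabla^2\dot p\|_{L^2(\Ga)}+\|\ddot p\|_{H^1}+\|\dddot v\|_2 .
\end{align*}

\subsection{The free boundary and the a priori assumption}
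Let $\Gamma$ be a smooth closed surface with interior and exterior ball radius $\mathcal R$. Suppose that $\Ga=\{x+h_\Gamma(x,t)\nu_\Gamma(x):x\in\Gamma\}$ for $t_0\le t<T$. The a priori assumptions of \cite{HY} are $\sup_t\|h_\Gamma\|_{L^\infty}<\mathcal R$ and, for a small $\delta>0$,
\begin{equation}\label{e:HY}
\sup_{t_0\le t<T}\Big(\|h_\Gamma\|_{H^{3+\delta}(\Gamma)}+\|\nabla v\|_{H^3(\Om)}+\|\nabla H\|_{H^3(\Om)}+\|v_n\|_{H^4(\Ga)}\Big)<\infty .
\end{equation}

\begin{thmA}[{\cite[Theorems 1.1 and 1.2]{HY}}]
If a regular solution satisfies these assumptions and $T<\infty$, then $\|(v,H)\|_{H^6(\Om)}+\|B\|_{H^5(\Ga)}$ is bounded on $[t_0,T)$, and $T$ is not its maximal time of existence. A smooth solution remains smooth up to time $T$.
\end{thmA}

We replace \eqref{e:HY} by
\begin{equation}\label{e:hyp}
\int_0^T\|\nabla v\|_{C^\alpha(\Om)}\,dt<\infty\qquad\text{for some }\alpha\in(0,1).
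\end{equation}
The H\"older norm is taken with respect to the geodesic distance in $\overline\Om$, so it does not see two sheets of $\Ga$ approaching each other from outside. Let $\eta(t):\overline\Omega_0\to\overline\Om$ be the flow map of $v$. We say that the free boundary \emph{self-intersects at time $T$} if $\eta(t)$ converges in $C^1$ as $t\to T$ and the limit identifies two points of $\Gamma_0$.

\subsection{Main results}

\begin{theorem}\label{t:1}
Let $(v,H,\Om)$ be a regular solution of \eqref{e:mhd} on $[0,T)$, $T<\infty$, which satisfies \eqref{e:hyp}. Then $\eta(t)$ converges in $C^1(\overline\Omega_0)$ as $t\to T$. If the free boundary does not self-intersect at time $T$, then the following hold.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The quantities $N_2$ and $N_3$ are bounded on $[0,T)$, and the a priori assumptions of Theorem A hold for some $\Gamma$ and some $t_0<T$.
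\item Consequently,
\[
\sup_{0\le t<T}\big(\|v\|_{H^6(\Om)}+\|H\|_{H^6(\Om)}+\|B\|_{H^5(\Ga)}\big)<\infty,
\]
and a smooth solution remains smooth up to time $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:2}
If the maximal time of existence $T_*$ of a regular solution is finite, then at least one of the following occurs.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The free boundary self-intersects at time $T_*$.
\item For every $\alpha\in(0,1)$,
\[
\int_0^{T_*}\|\nabla v\|_{C^\alpha(\Om)}\,dt=\infty\quad\text{and}\quad\int_0^{T_*}(T_*-t)\|\nabla^2p\|_{C^\alpha(\Om)}\,dt=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The integral $\int\|\nabla v\|_{L^\infty}dt$ is invariant under the scaling of \eqref{e:mhd}. Thus \eqref{e:hyp} exceeds a scale-invariant condition by an arbitrarily small number of derivatives. We do not reach the endpoint $\alpha=0$; see Section \ref{s:disc}.
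\end{remark}

\subsection{History and background}
For ideal MHD without boundary, the analogue of the Beale--Kato--Majda criterion \cite{BKM} is due to Caflisch, Klapper and Steele \cite{CKS}. It involves both the vorticity and the current density. Cobb and Fanelli \cite{CF} obtained, in the whole space, a criterion in terms of second derivatives of the velocity only. For a free boundary without surface tension, Ifrim, Pineau, Tataru and Taylor \cite{IPTT} proved a pointwise criterion which involves $v$, $H$ and the surface.

With surface tension, local well-posedness is due to Gu, Luo and Zhang \cite{GLZ} in a slab and to Liu and Xin \cite{LX} without a graph assumption. Blow-up criteria for capillary flows without magnetic field can be found in \cite{dPN,JL,LZ,HLY}. For \eqref{e:mhd}, the closest work besides \cite{HY} is that of Luo and Yang \cite{LY}. They treat $H^3$ solutions and weaken \eqref{e:HY} to a bound, uniform in time, for
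\[
\|\nabla v\|_{L^\infty}+\|\nabla H\|_{L^\infty}+\|\nabla^2H\|_{L^2}+\|h_\Gamma\|_{H^{5/2}(\Gamma)}+\|v_n\|_{H^2(\Ga)} .
\]
They also construct solutions whose boundary self-intersects. In \eqref{e:hyp} the last four terms are absent. The first is measured in $C^\alpha$ instead of $L^\infty$, but only has to be integrable in time.

\subsection{Novelties and structure of the paper}
The main point of Theorem \ref{t:1} is that the magnetic field disappears from the hypothesis. This does not follow from the induction equation, since transport by a $C^{1,\alpha}$ velocity only keeps $H$ in $C^\alpha$. Nor does it follow from Gr\"onwall's inequality for the current $J=\curl H$. The source in that equation is $\nabla v\star\nabla H$, and recovering $\nabla H$ from $J$ costs a norm of the curvature. This produces a product of two functions of time which is not known to be integrable. We use the following arguments instead.
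\begin{enumerate}
\item[a)] At scale $r$ we average the momentum equation over a time of about $r^{3/2}$. This bounds the pressure in $C^{(1+\alpha)/2}$ in terms of the velocity, with an error that is sublinear in $\nabla H$.
\item[b)] In Lagrangian coordinates, $\partial_H$ is a fixed vector field, a fact used for instance in \cite{GW}. The vorticity equation determines the derivative of $J$ along this field, and the induction equation determines its time derivative. We regard the two as an overdetermined \emph{elliptic} system for $J$, with the velocity as data. We solve it by Ne\v{c}as' inequality \cite{N} and the transference method of \cite{CW}.
\item[c)] We prove an energy inequality for $e_2$ which is linear in the norms obtained in a) and b). It comes from differentiating the weak formulation in time. Time-differentiated energies for capillary flows were used in \cite{CS,JL,HY}.
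\end{enumerate}

Sections \ref{s:form} and \ref{s:ddt} contain the identities. Sections \ref{s:p} and \ref{s:H} carry out a) and b). The error terms are estimated in Section \ref{s:err}, and the theorems are proved in Section \ref{s:close}. Section \ref{s:disc} discusses the hypotheses, and the appendix collects the estimates at fixed time.

\section{Formulas for the energy estimates}\label{s:form}

Until the proof of Theorem \ref{t:2}, we fix a regular solution satisfying \eqref{e:hyp}. On compact subintervals of $[0,T)$, the functions $\Dt^kv\in H^{6-3k/2}$ for $k\le4$ and $\Dt^kp\in H^{11/2-3k/2}$ for $k\le3$ are bounded \cite[Section 4]{HY}. This justifies the computations below.

Constants $C$ and small exponents $c>0$ may depend on the solution. They do not depend on the times $t,t_0,\tau<T$ unless this is indicated.

\begin{lemma}\label{l:flow}
The maps $\eta(t)$ converge in $C^{1,\alpha}(\overline\Omega_0)$. If the free boundary does not self-intersect at time $T$, they are uniformly bi-Lipschitz and the domains $\Om$ are uniformly $C^{1,\alpha}$. In that case, after decreasing $\alpha$, there is $q\in(1,\infty)$ such that
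\begin{equation}\label{e:basic}
a:=1+\|v\|_{C^{1,\alpha}(\Om)}\in L^q(0,T),\qquad \|v\|_2+\|H\|_{C^\alpha(\Om)}\le C .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $F=\nabla\eta$ satisfies $\partial_tF=(\nabla v\circ\eta)F$ and $\det F=1$. By Gr\"onwall's inequality, $F^{\pm1}$ is bounded, first in $L^\infty$ and then in $C^\alpha$, and $\partial_tF\in L^1_tC^\alpha$. Conservation of energy bounds $\|v\|_2$, so $\|v\|_\infty\le C(1+\|\nabla v\|_\infty)$. This proves the convergence. The bound for $H$ follows from $H\circ\eta=FH(0)$.

The limit $\eta(T)$ is an immersion and a $C^1$ limit of embeddings, so it can only identify boundary points. If it is injective, the uniform bounds follow by compactness of $[0,T]$. Finally, for $\alpha'<\alpha$, interpolation with $L^2$ gives
\[
\|v\|_{C^{1,\alpha'}}\le C(1+\|v\|_{C^{1,\alpha}})^{(5+2\alpha')/(5+2\alpha)}.\qedhere
\]
\end{proof}

From now on we assume that there is no self-intersection at time $T$, and that \eqref{e:basic} holds. Geodesic and Euclidean distances in $\Om$ are then comparable.

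A \emph{chart} is a ball centred on $\Ga$ in which, after a rigid motion, $\Om=\{x_3<h(x')\}$ with $|\nabla h|\le\ep_0$ and $\|\nabla h\|_{C^\alpha}\le C$. For any $\ep_0>0$ its radius can be chosen independently of $t$. Constants written $C_0$ do not depend on $\ep_0$. We let $\tn$ be the extension of $\nu$ from Lemma \ref{l:nu}. The symbol $\star$ denotes a sum of contractions whose coefficients are polynomials in $\tn$.

For vector fields $\phi_1,\dots,\phi_k$, consider the map $x\mapsto x+\sum\ep_i\phi_i(x)$. Let $\V_k[\phi_1,\dots,\phi_k]$ be the derivative $\partial_{\ep_1}\cdots\partial_{\ep_k}$ at $\ep=0$ of its Jacobian determinant. Let $\Sv_k[\phi_1,\dots,\phi_k]$ be the same derivative of its area Jacobian on $\Ga$. These are symmetric multilinear forms, bounded by $C\prod|\nabla\phi_i|$. Moreover $\V_1=\dive$, $\Sv_1$ is the tangential divergence, and $\V_4=0$.

\begin{lemma}
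We have
\begin{equation}\label{e:chain}
\Dt\V_k[\phi_1,\dots,\phi_k]=\V_{k+1}[v,\phi_1,\dots,\phi_k]+\sum_i\V_k[\phi_1,\dots,\dot\phi_i,\dots,\phi_k],
\end{equation}
and the same rule holds for $\frac d{dt}\int_{\Ga}\Sv_k$. For $f\in H^1_0(\Om)$,
\begin{equation}\label{e:jac}
\Big|\int_{\Om}f\,\V_k[\phi_1,\dots,\phi_k]\Big|\le C\int_{\Om}|\nabla f||\nabla\phi_1|\cdots|\nabla\phi_{k-1}||\phi_k| .
\end{equation}
Finally,
\begin{equation}\label{e:S2}
\int_{\Ga}\Sv_2[\phi,\phi]=\|\nu\cdot\tg\phi\|_{L^2(\Ga)}^2+\int_{\Om}\V_3[\phi,\phi,\tn].
\end{equation}
\end{lemma}

\begin{proof}
In Lagrangian coordinates, $\V_k$ and $\Sv_k\,dS$ are the $k$-th derivatives at $\eta$ of the volume and area elements. The chain rule gives \eqref{e:chain}. Estimate \eqref{e:jac} follows from the Piola identity. Expanding the area element gives
\[
\Sv_2[\phi,\phi]=|\nu\cdot\tg\phi|^2+2\nu\cdot(\operatorname{cof}\nabla\phi)\nu.
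\]
Since $\V_3[\phi,\phi,\tn]=2\operatorname{cof}\nabla\phi:\nabla\tn$, the divergence theorem gives \eqref{e:S2}.
\end{proof}

\begin{lemma}
Let $E=(\nabla v)^\top\nabla p+\partial_H^2v$. In $\Om$ we have
\begin{gather}
\ddot v=-\nabla\dot p+E,\qquad \dddot v=-\nabla\ddot p+\nabla v\star\nabla\dot p+(\nabla\dot v+\nabla v\star\nabla v)\star\nabla p+\partial_H^2\dot v,\label{e:acc}\\
\dive\dot v=-\V_2[v,v],\qquad\dive\ddot v=-R_2,\qquad \dive\dddot v=-R_3,\label{e:div}
\end{gather}
where
\[
R_2=3\V_2[v,\dot v]+\V_3[v,v,v],\qquad R_3=4\V_2[v,\ddot v]+3\V_2[\dot v,\dot v]+6\V_3[v,v,\dot v].
\]
Put $\Q u=\tn_i\tn_j\tn_k\partial_j\partial_ku_i$. On $\Ga$ we have
\begin{align}
\Q v&=\dot p+\tn\cdot\Delta v+\nabla\tn\star\nabla v,\label{e:Qv}\\
\Q H&=\partial_Hp+\tn\cdot\Delta H+\nabla\tn\star\nabla H,\label{e:QH}\\
\Q\dot v&=\ddot p+\tn\cdot\Delta\dot v+\nabla v\star\nabla^2v+\nabla\tn\star(\nabla\dot v+\nabla v\star\nabla v).\label{e:Qa}
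\end{align}
\end{lemma}

\begin{proof}
For \eqref{e:acc}, use $[\Dt,\partial_H]=0$ and $[\Dt,\nabla]=-(\nabla v)^\top\nabla$. For \eqref{e:div}, differentiate $\V_1[v]=0$ by \eqref{e:chain}. Let $\Delta_B$ be the Laplace--Beltrami operator. We recall from \cite[Section 3]{SZ} that
\[
\dot\nu=-(\tg v)^\top\nu,\qquad\dot\A=-\nu\cdot\Delta_Bv-2B:\tg v,\qquad \Delta_B\nu=\tg\A-|B|^2\nu,
\]
and that $\Delta_Bu=\Delta u-\nabla^2u(\nu,\nu)-\A\partial_\nu u$. This gives \eqref{e:Qv}, and $\Delta_B(H\cdot\nu)=0$ gives \eqref{e:QH}. Differentiating the formula for $\dot\A$, with $\dot B=\nabla^2v\star\nu+B\star\nabla v$, gives \eqref{e:Qa}.
\end{proof}

\section{Time derivatives of the energy functionals}\label{s:ddt}

Let $l\in\{2,3\}$ and $u=\Dt^{l-1}v$. Put
\[
\Sigma_2[\phi]=\Sv_3[v,v,\phi],\qquad\Sigma_3[\phi]=3\Sv_3[v,\dot v,\phi]+\Sv_4[v,v,v,\phi],
\]
and define the correction
\begin{equation*}
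b_l=\int_{\Om}\Big(R_l\,\Dt^{l-1}p-\tfrac12p\V_2[u,u]+\tfrac12\V_3[u,u,\tn]\Big)+\int_{\Ga}\Sigma_l[u].
\end{equation*}

\begin{proposition}\label{p:ddt}
We have
\[
\frac d{dt}(e_l+b_l)\le r_l+C\|\nabla(v,H)\|_\infty\|(v,H)\|_{H^{l+1}}^2.
\]
Here $r_2$ is a linear combination of the integrals over $\Ga$ of $\Sv_3[v,\dot v,\dot v]$ and $\Sv_4[v,v,v,\dot v]$, and of the integrals over $\Om$ of
\[
\dot p\V_2[v,\ddot v],\quad p\V_3[v,v,\ddot v],\quad\dot p\V_2[\dot v,\dot v],\quad\dot p\V_3[v,v,\dot v],\quad p\V_3[v,\dot v,\dot v].
\]
Likewise, $r_3$ is a linear combination of the integrals over $\Ga$ of
\[
\Sv_3[v,\ddot v,\ddot v],\quad\Sv_3[\dot v,\dot v,\ddot v],\quad\Sv_4[v,v,\dot v,\ddot v],\quad\Sv_5[v,v,v,v,\ddot v],
\]
and of the integrals over $\Om$ of
\begin{gather}
\ddot p\V_2[v,\dddot v],\quad\dot p\V_2[\dot v,\dddot v],\quad\dot p\V_3[v,v,\dddot v],\quad p\V_3[v,\dot v,\dddot v],\label{e:top}\\
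\ddot p\V_2[\dot v,\ddot v],\quad\ddot p\V_3[v,v,\ddot v],\quad\ddot p\V_3[v,\dot v,\dot v],\quad\dot p\V_2[\ddot v,\ddot v],\quad p\V_3[v,\ddot v,\ddot v].\label{e:low}
\end{gather}
\end{proposition}

\begin{proof}
The momentum equation and the boundary conditions give, for every $\phi$,
\[
\int_{\Om}\big(\dot v\cdot\phi+H\cdot\partial_H\phi-p\V_1[\phi]\big)+\int_{\Ga}\Sv_1[\phi]=0 .
\]
We differentiate $l$ times with $\dot\phi=0$. Since $\Dt^lH=\partial_Hu$, we obtain
\[
\int_{\Om}\big(\ddot u\cdot\phi+\partial_Hu\cdot\partial_H\phi-\Dt^lp\dive\phi-p\V_2[u,\phi]-W_l[\phi]\big)+\int_{\Ga}\big(\Sv_2[u,\phi]+\Sigma_l[\phi]\big)=0,
\]
where
\begin{align*}
W_2[\phi]&=2\dot p\V_2[v,\phi]+p\V_3[v,v,\phi],\\
W_3[\phi]&=3\ddot p\V_2[v,\phi]+3\dot p\big(\V_2[\dot v,\phi]+\V_3[v,v,\phi]\big)+3p\V_3[v,\dot v,\phi].
\end{align*}
At any given time $\phi$ is arbitrary, so we may take $\phi=\dot u$. Then $\dive\phi=-R_l$. By \eqref{e:chain} and \eqref{e:S2}, the time derivative of $b_l$ plus the first three terms of $e_l$ equals
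\[
r_l=\int_{\Om}\Big(\dot R_l\,\Dt^{l-1}p+W_l[\dot u]-\tfrac12\dot p\V_2[u,u]-\tfrac12p\V_3[v,u,u]\Big)+\int_{\Ga}\Big(\tfrac12\Sv_3[v,u,u]+\Sigma_l'\Big).
\]
Here
\begin{align*}
\Sigma_2'&=2\Sv_3[v,\dot v,u]+\Sv_4[v,v,v,u],\\
\Sigma_3'&=3\Sv_3[v,\ddot v,u]+3\Sv_3[\dot v,\dot v,u]+6\Sv_4[v,v,\dot v,u]+\Sv_5[v,v,v,v,u].
\end{align*}
Expanding $\dot R_l$ by \eqref{e:chain} gives the stated terms.

The fields $z^\pm=v\pm H$ satisfy $(\Dt\mp\partial_H)\curl z^\pm=\nabla z^+\star\nabla z^-$, with constant coefficients. We differentiate this up to $l$ times and use $\dive H=0$, $H\cdot\nu=0$ and the Gagliardo--Nirenberg inequality. This gives the bound for the remaining part of $e_l$.
\end{proof}

\section{Estimates for the pressure}\label{s:p}

Set
\[
\gamma=\frac{1+\alpha}2,\qquad P=\|p\|_{C^\gamma(\Om)},\qquad\mu=\|H\|_{C^\gamma(\Om)}.
\]
We also need the negative H\"older norm
\begin{equation}\label{e:neg}
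[u]_*=\sup r^{1-\gamma}\Big|\int_{\Om}u\varphi\Big| .
\end{equation}
The supremum is over $r>0$ and over $\varphi\in C^1_c(\Om)$ supported in a ball of radius $r$ with $|\nabla\varphi|\le r^{-4}$. The flow is bi-Lipschitz and preserves volume, so transport by it changes $[u]_*$ by at most a bounded factor.

We fix $\tau<T$ and put $Y=\sup_{t\le\tau}[v(t)]_*$. For a function $f$ on $(0,\tau)$, we write $f^*$ for its Hardy--Littlewood maximal function.

\begin{proposition}\label{p:p}
We have $Y+\|P\|_{L^q(0,\tau)}\le C\big(1+\|\mu\|_{L^q(0,\tau)}\big)$.
\end{proposition}

\begin{lemma}
For $t_0\le t\le\tau$,
\begin{gather}
\|v\|_\infty\|v\|_{C^\gamma}+\|v\|_{C^{\gamma/2}}^2\le CYa,\label{e:vv}\\
P\le C\big(\|\A\|_{C^\gamma(\Ga)}+Ya+\mu\big),\label{e:P}\\
[\dot v]_*\le C(P+\mu),\qquad[v(t)]_*\le C[v(t_0)]_*+C\int_{t_0}^t(P+\mu).\label{e:Y}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e:LP}, $\|v_\lambda\|_\infty\le C\min(Y\lambda^{1-\gamma},a\lambda^{-1})$. Hence
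\[
\|v\|_{C^\sigma}\le CY^{\frac{1-\sigma}{2-\gamma}}a^{\frac{1+\sigma-\gamma}{2-\gamma}},\qquad0\le\sigma<1,
\]
which gives \eqref{e:vv}.

We have $-\Delta p=\partial_i\partial_jM_{ij}$ with $M=v\otimes v-H\otimes H$, and $\|M\|_{C^\gamma}\le C(Ya+\mu)$. We extend $M$ and subtract from $p$ the corresponding solution in $\R^3$, which obeys the same bound. The remainder is harmonic. In a uniformly $C^{1,\alpha}$ domain, its $C^\gamma$ norm is bounded by that of its trace. This proves \eqref{e:P}.

Finally, $\int\dot v\varphi=\int(pI-H\otimes H)\nabla\varphi$, and a constant matrix can be subtracted on the right. This is the first bound in \eqref{e:Y}. The second follows by integrating in time with a transported test function.
\end{proof}

\begin{lemma}\label{l:curv}
For all small $r_0>0$ and $T/2\le t\le\tau$,
\[
\|\A\|_{C^\gamma(\Ga)}\le C(r_0)+C\big((1+Y)a^*+\mu^*+r_0^\alpha P^*\big)(t),
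\]
where $C$ does not depend on $r_0$.
\end{lemma}

\begin{proof}
We use a chart at time $t$ with $\ep_0=1/4$. Fix a point of $\Ga$ in its inner half, and let $y(t')$ be the trajectory through this point. Let $r\le r_0$ and $\delta=r^{2-\gamma}$.

The normal $\nu\circ\eta$ is uniformly continuous on $[0,T]\times\Gamma_0$. So if $r_0$ is small and $t-\delta\le t'\le t$, then within distance $10r$ of the origin $\Omega_{t'}-y(t')$ is the region below a graph $h(t',z)$. It satisfies $h(t',0)=0$ and $|\nabla h|\le1/2$.

Let $\Psi$ be a vector field supported in the unit disc, with $\|\Psi\|_{C^3}\le1$ and $\int\Psi=0$. Put $\psi=\dive\Psi$ and $\psi_r=r^{-2}\psi(\cdot/r)$, and let
\[
K(t')=\int_{\R^2}\A\,\psi_r(z)\,dz .
\]

\textbf{Step 1.} We show that $|\dot K|\le Car^{\alpha-1}$. Let $\nu'$ be the horizontal part of $\nu$. Then $\A=\dive_z\nu'$ and $dz=\nu_3\,dS$, so
\[
K=-\int_{\Gamma_{t'}}\big(\nu'-\nu'(y)\big)\cdot\nabla\psi_r\big((x-y)'\big)\,\nu_3\,dS .
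\]
On the support we have
\[
|\nu-\nu(y)|\le Cr^\alpha,\qquad|\dot\nu-\dot\nu(y)|\le Car^\alpha,\qquad|v-\dot y|\le Car.
\]
The material derivatives of $\nu_3$ and $dS$ are $O(a)$. The claim follows by differentiating under the integral.

\textbf{Step 2.} We test the momentum equation. Let $\chi$ be smooth, equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. Define
\[
W(x)=\big(-\chi'(x_3)\Psi(x'),\ \chi(x_3)\psi(x')\big).
\]
Put $w=r^{-2}W((x-y)/r)$ on the part of $\Omega_{t'}$ within distance $10r$ of $y$, and $w=0$ on the rest of $\Omega_{t'}$. Then $\dive w=0$, $\|\nabla w\|_1\le C$ and $w\cdot\nu\,dS=\psi_r\,dz$. Since $\psi$ annihilates affine functions,
\[
\Big|\int w\Big|=\Big|\int(z,h)\psi_r\,dz\Big|\le Cr^{1+\alpha}.
\]
Let $\varphi\ge0$ be transported by the flow, and equal at time $t$ to a standard bump of mass one and radius $r/2$ centred at $y(t)-re_3$. Put
\[
\bar v=\int v\varphi,\qquad I=\int(v-\bar v)\cdot w.
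\]
Then $|I|\le Car^2$, and $|\dot{\bar v}|\le Cr^{\gamma-1}(P+\mu)$ by \eqref{e:Y}. Using \eqref{e:mhd} and $\int\partial_Hw=0$, we find
\[
\dot I+K=-\int(H-H(y))\cdot\partial_Hw-\dot{\bar v}\cdot\int w+\int(v-\bar v)\cdot\big((v-\dot y)\cdot\nabla w\big).
\]
The last term is at most $Cr^\gamma\|v\|_{C^{\gamma/2}}^2$. Hence \eqref{e:vv} gives
\[
|\dot I+K|\le Cr^\gamma(\mu+r^\alpha P+Ya).
\]

\textbf{Step 3.} We average against a smooth probability density on $(t-\delta,t)$, and integrate the term $\dot I$ by parts. Since $\delta r^{\alpha-1}=\delta^{-1}r^2=r^\gamma$, Steps 1 and 2 give
\begin{equation}\label{e:K}
|K(t)|\le Cr^\gamma\big((1+Y)a^*+\mu^*+r_0^\alpha P^*\big)(t).
\end{equation}
Let $\zeta$ be a radial mollifier on $\R^2$ and $\psi=\dive(z\zeta)$. In the chart,
\[
\A=\zeta_{r_0}*\A+\int_0^{r_0}\psi_r*\A\,\frac{dr}r .
\]
Estimate \eqref{e:K} applies to $\psi_r*\A$ and to $r\nabla\psi_r*\A$, and so it bounds the integral in $C^\gamma$. Since $\A=\dive_z\nu'$, we also have $\|\zeta_{r_0}*\A\|_{C^1}\le C(r_0)$.
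\end{proof}

\begin{proof}[Proof of Proposition \ref{p:p}]
We combine \eqref{e:P}, Lemma \ref{l:curv} and the maximal inequality in $L^q$. For $r_0$ small the term $P^*$ is absorbed, and
\[
\|P\|_{L^q(0,\tau)}\le C\big(1+Y+\|\mu\|_{L^q(0,\tau)}\big).
\]
By \eqref{e:Y},
\[
Y\le C(t_0)+C(T-t_0)^{1-1/q}\|P+\mu\|_{L^q(0,\tau)}.
\]
It remains to fix $t_0$ close to $T$.
\end{proof}

\section{Estimates for the magnetic field}\label{s:H}

Let $s_0=12/\alpha$ and $Z=W^{\alpha/2,s_0}$, with the Gagliardo norm. This space embeds in $L^\infty$ and is preserved by bi-Lipschitz maps. It satisfies
\begin{equation}\label{e:mult}
\|fg\|_Z\le C_0\|f\|_\infty\|g\|_Z+C\|f\|_{C^\alpha}\|g\|_{s_0}.
\end{equation}
Put $m=\|\nabla H\|_{Z(\Om)}$ and $J=\curl H$. Since $H$ is bounded, interpolation gives, for every $\ep>0$,
\begin{equation}\label{e:interp}
\mu+\|\nabla H\|_{s_0}\le\ep m+C(\ep).
\end{equation}

\begin{proposition}\label{p:H}
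The function $\Lambda=a+m+P$ belongs to $L^q(0,T)$, and $\sup_{t<T}[v(t)]_*<\infty$.
\end{proposition}

\begin{lemma}\label{l:BS}
We have $m\le C(1+P+\|J\|_Z)$.
\end{lemma}

\begin{proof}
In a chart, Lemma \ref{l:mc} gives $\|h\|_{C^{2,\alpha}}\le C(1+P)$. With a cutoff $\chi$, we define on $\{x_3<0\}$
\[
u(x)=\big(\chi H',\ \chi H_3-\chi H'\cdot\nabla h\big)\big(x',x_3+h(x')\big).
\]
Then $u_3=0$ on $\{x_3=0\}$. By \eqref{e:mult} and \eqref{e:basic}, $\nabla u$ differs from the pullback of $\nabla(\chi H)$ by a term whose $Z$ norm is at most
\[
C_0\ep_0\|\nabla(\chi H)\|_Z+C(1+P+\|\nabla H\|_{s_0}).
\]
We apply \eqref{e:half} with $g=0$ and absorb the first term. We then sum over the charts and an interior piece, and use \eqref{e:interp}.
\end{proof}

Fix $t_0<T$ and let $b=H(t_0)$. This field is divergence free and tangent to $\Gamma_{t_0}$. Its flow $\Phi_\sigma$ therefore preserves $\Omega_{t_0}$ and the Lebesgue measure. Write $U_\sigma f=f\circ\Phi_\sigma$ and $\partial_b=b\cdot\nabla$. For $\delta\le\delta(t_0)$, the norm of $U_\sigma$ on $Z=Z(\Omega_{t_0})$ is at most $2$ whenever $|\sigma|\le2\delta$.

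Choose $\varphi\in C_c^\infty((0,1)\times(-1,1))$ of integral one, and write $f_\rho=\rho^{-2}f(\cdot/\rho)$ for kernels on $\R^2$. For such a kernel $k$, put
\[
T_kw(t)=\int k(\xi)\,U_{-\xi_2}w(t-\xi_1)\,d\xi .
\]

\begin{lemma}\label{l:necas}
Let $\delta\le\delta(t_0)$, and let $w,f_{ij},g_i$ be regular functions on $(t_0,\tau)\times\Omega_{t_0}$ with
\[
\partial_tw=\partial_tf_{11}+\partial_bf_{12}+g_1,\qquad\partial_bw=\partial_tf_{21}+\partial_bf_{22}+g_2 .
\]
Then, with $C$ depending only on $q$, $s_0$ and $\varphi$,
\[
\|w-T_{\varphi_\delta}w\|_{L^q(t_0+\delta,\tau;Z)}\le C\sum_{i,j}\|f_{ij}\|_{L^q(t_0,\tau;Z)}+C\delta\sum_i\|g_i\|_{L^q(t_0,\tau;Z)} .
\]
\end{lemma}

\begin{proof}
We have $\partial_\rho\varphi_\rho=-\dive((\xi\varphi)_\rho)$. Therefore the Dirac mass at the origin equals
\[
\varphi_\delta+\sum_i\partial_ik_i,\qquad k_i=\int_0^\delta(\xi_i\varphi)_\rho\,d\rho.
\]
We apply this to the $Z$-valued function $(t,\sigma)\mapsto U_\sigma w(t)$, whose $\sigma$-derivative is $U_\sigma\partial_bw$. This gives
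\[
w-T_{\varphi_\delta}w=\sum_{i,j}T_{\partial_jk_i}f_{ij}+\sum_iT_{k_i}g_i .
\]
The kernels are supported in $[0,\delta]\times[-\delta,\delta]$, so only times in $(t_0,\tau)$ occur. Since $\|k_i\|_{L^1}\le C\delta$, the last sum has the required bound.

Each $k=\partial_jk_i$ is an integral with respect to $d\rho/\rho$ of dilates of a smooth function of mean zero. It is thus a Calder\'on--Zygmund kernel, uniformly in $\delta$. Convolution with $k$ is bounded on $L^{s_0}(\R^2;L^{s_0})$ by Fubini's theorem, and then on $L^q(\R^2;L^{s_0})$ by \cite{BCP}. The Gagliardo norm embeds $Z$ in an $L^{s_0}$ space, so the convolution is bounded on $L^q(\R^2;Z)$.

Given $f$, let $\mathbf f(t,\sigma)=U_\sigma f(t)$ for $t_0<t<\tau$ and $|\sigma|<2\delta$, and $\mathbf f=0$ otherwise. For $t_0+\delta<t<\tau$ and $|\sigma|<\delta$ we have $T_kf(t)=U_{-\sigma}(k*\mathbf f)(t,\sigma)$. Averaging in $\sigma$, we obtain
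\[
\|T_kf\|_{L^q(t_0+\delta,\tau;Z)}^q\le C\delta^{-1}\|k*\mathbf f\|_{L^q(\R^2;Z)}^q\le C\|f\|_{L^q(t_0,\tau;Z)}^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:H}]
In this proof $\eta$ is the flow starting at time $t_0$, and $F=\nabla\eta$. Then
\[
\|F-I\|_{C^\alpha}\le C\ep_1,\qquad\ep_1=\int_{t_0}^Ta.
\]
Put $\hat v=v\circ\eta=\partial_t\eta$ and $\hat H=H\circ\eta=\partial_b\eta$. The vorticity and the current pull back to
\[
\tilde\omega=F^{-1}(\curl v)\circ\eta,\qquad\tilde J=F^{-1}J\circ\eta=\sum_i\nabla\hat H_i\times\nabla\eta_i .
\]
The vorticity equation reads $\Dt\omega-\omega\cdot\nabla v=H\cdot\nabla J-J\cdot\nabla H$. Its right side is a Lie bracket, so it becomes
\[
\partial_t\tilde\omega=\partial_b\tilde J-\tilde J\cdot\nabla b .
\]
Let $w=\curl\hat H$ and $e=\tilde J-w$. Then $e$ is bilinear in $F-I$ and $\nabla\hat H$, and \eqref{e:mult} gives $\|e\|_Z\le C\ep_1m$. Since $\partial_t\hat H=\partial_b\hat v$, we arrive at
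\begin{equation*}
\partial_tw=\partial_b\curl\hat v+\nabla b\star\nabla\hat v,\qquad\partial_bw=\partial_t\tilde\omega-\partial_be+\tilde J\cdot\nabla b .
\end{equation*}
Here $\|\nabla\hat v\|_Z+\|\tilde\omega\|_Z\le Ca$ and $\|\tilde J\|_Z\le Cm$.

We also have $w=\partial_b\curl\eta+\nabla b\star F$. An integration by parts in $\xi_2$ therefore gives $\|T_{\varphi_\delta}w\|_Z\le C(t_0,\delta)$. Lemma \ref{l:necas} now yields
\[
\big\|\,\|J\|_Z\big\|_{L^q(t_0+\delta,\tau)}\le C(t_0,\delta)+\big(C\ep_1+C(t_0)\delta\big)\|m\|_{L^q(0,\tau)} .
\]
By Proposition \ref{p:p} and \eqref{e:interp},
\[
\|P\|_{L^q(0,\tau)}\le C\ep\|m\|_{L^q(0,\tau)}+C(\ep).
\]
The solution is regular on $[0,t_0+\delta]$, so Lemma \ref{l:BS} implies
\[
\|m\|_{L^q(0,\tau)}\le C(t_0,\delta,\ep)+\big(C\ep+C\ep_1+C(t_0)\delta\big)\|m\|_{L^q(0,\tau)} .
\]
We choose $\ep$ small, then $t_0$ close to $T$, and then $\delta$ small. This bounds $\|m\|_{L^q(0,\tau)}$ independently of $\tau$. Proposition \ref{p:p} gives the remaining bounds.
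\end{proof}

\section{Estimates for the error terms}\label{s:err}

Fix $\tau<T$, let $X=\sup_{t\le\tau}N_2(t)$, and consider times $T/2\le t\le\tau$. Since $\partial_HH=\dive(H\otimes H)$ and $H$ is bounded,
\begin{equation}\label{e:HH}
\|\partial_HH\|_{H^{7/4}}\le C\|H\|_{H^{11/4}}\le CX^{11/12},\qquad\|\dot v\|_{H^{3/2}}+\|\nabla\dot v\|_{L^2(\Ga)}\le CX .
\end{equation}
We assign a weight $d$ to each of the following quantities.
\[
\begin{array}{c|c|c|c|c|c|c|c}
d&\frac12&1&\frac32&2&\frac52&3&\frac72\\[2pt]\hline
&v&\nabla\tn&\nabla v,\nabla H&\dot v,\nabla p,\nabla^2\tn&\nabla^2v,\nabla^2H&\nabla\dot v,\nabla^2p&\nabla^3v,\nabla^3H,\ddot v,\nabla\dot p
\end{array}
\]

\begin{lemma}\label{l:G}
There is a function $G\ge1$ on $\Om$, with $\int G^7\le CX^2$, such that each quantity of weight $d$ is bounded pointwise by $G^d$, and by $G^{d-c}$ if $d<7/2$. Moreover,
\begin{gather}
\|\nabla v\|_{L^4(\Ga)}^2\le CX^{1-c},\label{e:L4}\\
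\|\nabla^2v\|_4^2\le C\Lambda X,\qquad\|\dot v\|_8\le C\Lambda^{\frac14\cdot3}X^{\frac14},\qquad\|\nabla\dot v\|_{8/3}\le C\Lambda^{\frac14}X^{\frac34}.\label{e:GN}
\end{gather}
\end{lemma}

\begin{proof}
For each $u$ of weight $d<7/2$ we find $s_u>7/d$ with $\int|u|^{s_u}\le CX^2$. For $d=7/2$ we take $s_u=2$. Then $G=1+\sum|u|^{s_u/7}$ has the required properties.

By Proposition \ref{p:H} and \eqref{e:LP}, $\|v_\lambda\|_\infty\le C\lambda^{(1-\alpha)/2}$ and $\|v_\lambda\|_2\le CX\lambda^{-3}$. So for $u=\nabla^jv$ with $j\le2$, and $s>2$,
\begin{equation}\label{e:ul}
\|u_\lambda\|_s\le CX^{2/s}\lambda^{d-\frac7s-\frac\alpha2(1-\frac2s)} .
\end{equation}
This is summable in $\lambda$ for $s$ slightly larger than $7/d$. The same argument applies to $H$.

For $\dot v$ we interpolate in time. Let $0<\delta\le T/2$. Along the trajectories, $\dot v(t)$ is the backward difference quotient of $v$ with step $\delta$, plus a remainder. The quotient has norm $[\,\cdot\,]_*$ at most $C/\delta$, and the remainder has $L^2$ norm at most $C\delta X$. For $\delta>T/2$ the same bounds hold with the first part equal to zero.

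Given $A>0$, take $\delta$ to be a large constant times $\lambda^{(1-\alpha)/2}/A$. Chebyshev's inequality and \eqref{e:HH} give
\[
|\{|\dot v_\lambda|>A\}|\le CX^2\min\big(\lambda^{1-\alpha}A^{-4},\ \lambda^{-3}A^{-2}\big).
\]
The two bounds agree at $A=\lambda^{2-\alpha/2}$. Integrating in $A$, we obtain \eqref{e:ul} for $u=\dot v$ and $u=\nabla\dot v$ when $2<s<4$. This range contains $7/2$ and $7/3$.

The bounds for $\nabla p$ and $\nabla^2p$ now follow from $\nabla p=\partial_HH-\dot v$. Those for $\nabla\tn$ and $\nabla^2\tn$ follow from Lemma \ref{l:nu}.

By H\"older's inequality, $\int G^{7-c}\le CX^{2-2c/7}$; we use this repeatedly. The trace inequality gives
\[
\int_{\Ga}|\nabla v|^4\le C\int_{\Om}\big(|\nabla v|^4+|\nabla v|^3|\nabla^2v|\big)\le C\int G^{7-c},
\]
which is \eqref{e:L4}. The first bound in \eqref{e:GN} is the Gagliardo--Nirenberg inequality. By \eqref{e:Y} and \eqref{e:HH}, we have $\|\dot v_\lambda\|_\infty\le C\Lambda\lambda^{(1-\alpha)/2}$ and $\|\dot v_\lambda\|_2\le CX\lambda^{-3/2}$. Interpolating and summing gives the other two bounds.
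\end{proof}

We split the pressure and its derivative as $p=q_0+f_0$ and $\dot p=q_1+f_1$. Here
\[
q_0=\dive\tn-\tn\cdot(\nabla\tn)\tn,\qquad q_1=\Q v-\tn\cdot\Delta v+\nabla\tn\star\nabla v
\]
extend the boundary values; see \eqref{e:Qv}. Thus $f_0,f_1\in H^1_0(\Om)$, and
\begin{equation}\label{e:q}
|q_0|\le CG^{1-c},\quad|\nabla q_0|+|\nabla f_0|\le CG^{2-c},\quad|q_1|\le CG^{\frac52-c},\quad|\nabla q_1|+|\nabla f_1|\le CG^{\frac72}.
\end{equation}

\begin{lemma}\label{l:err2}
We have $|b_2|\le CX^{2-c}$ and $|r_2|\le C\Lambda X^2$.
\end{lemma}

\begin{proof}
In the bulk part of $b_2$, the terms containing $q_0$, $q_1$ or $\nabla\tn$ are bounded by $CG^{7-c}$. By \eqref{e:jac}, those containing $f_0$ or $f_1$ contribute at most
\[
C\int|\nabla f_1||\nabla v|\big(|\dot v|+|\nabla v||v|\big)+C\int|\nabla f_0||\nabla\dot v||\dot v|\le C\int G^{7-c}.
\]
The boundary part is bounded by \eqref{e:L4} and \eqref{e:HH}. The same two estimates bound the boundary terms of $r_2$ by $CaX^2$. We divide its bulk terms into three groups.

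(i) The first group consists of $\dot p\V_3[v,v,\dot v]$, $p\V_3[v,\dot v,\dot v]$, $f_1\V_2[v,\ddot v]$ and $f_0\V_3[v,v,\ddot v]$. In the parts containing $f_0$ or $f_1$ we apply \eqref{e:jac}. Every resulting integrand is a factor $|\nabla v|\le a$ times a product bounded by $CG^7$.

(ii) The terms $q_1\V_2[v,\ddot v]$ and $q_0\V_3[v,v,\ddot v]$ have the form $A:\nabla\ddot v$. By \eqref{e:q},
\[
|A|\le CaG^{5/2},\qquad|\nabla A|\le C\big(aG^{7/2}+|\nabla^2v|^2\big).
\]
By \eqref{e:acc} and \eqref{e:div},
\[
|\dive\ddot v|+|\curl\ddot v|\le C(|R_2|+|\nabla E|)\le CG^{9/2}.
\]
Lemma \ref{l:ibp} bounds these integrals by $Ca\int G^7+C\|\nabla^2v\|_4^2\|\ddot v\|_2\le C\Lambda X^2$.

(iii) For the remaining term, \eqref{e:jac} and \eqref{e:GN} give
\[
\Big|\int\dot p\V_2[\dot v,\dot v]\Big|\le C\|\nabla^2v\|_4\|\nabla\dot v\|_{8/3}^2+Ca\int G^7+C\|\nabla f_1\|_2\|\nabla\dot v\|_{8/3}\|\dot v\|_8\le C\Lambda X^2.\qedhere
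\]
\end{proof}

Suppose now that $N_2$ is bounded on $[0,T)$. Then the following are bounded:
\begin{equation}\label{e:bdd}
\|\nabla(v,H)\|_\infty,\quad\|p\|_\infty,\quad\|\nabla p\|_6,\quad\|\nabla\dot v\|_3,\quad\|\nabla\dot v\|_{L^2(\Ga)},\quad\|\dot p\|_6 .
\end{equation}
By Lemma \ref{l:mc} the graphs $h$ are bounded in $C^2$. Hence $\A$ is bounded in $H^2(\Ga)$, and so $h$ is bounded in $H^4$ and $\tn$ in $H^3$. Interpolation between $N_2$ and $N_3$, together with $\nabla p=\partial_HH-\dot v$, gives
\begin{equation}\label{e:mid}
\|(v,H)\|_{H^{15/4}}+\|\dot v\|_{H^{11/4}}+\|\dot p\|_{H^2}+\|\nabla p\|_{H^2}+\|E\|_{H^{7/4}}+\|R_2\|_{H^1}\le CN_3^{1-c}.
\end{equation}
By \eqref{e:acc}, it follows that
\begin{equation}\label{e:vdd}
\|\ddot v\|_{H^{3/2}}+\|\nabla\ddot v\|_{L^2(\Ga)}+\|\nabla\dot v\|_\infty\le CN_3,\qquad\|\nabla\ddot v\|_2\le CN_3^{2/3}.
\end{equation}

\begin{lemma}\label{l:err3}
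If $N_2$ is bounded, then $|b_3|\le CN_3^{5/3}$ and $|r_3|\le CN_3^2$.
\end{lemma}

\begin{proof}
By \eqref{e:bdd} and \eqref{e:vdd},
\[
|b_3|\le C\|\ddot p\|_6\|R_3\|_{6/5}+C\|\nabla\ddot v\|_2^2+C\|\nabla\ddot v\|_{L^2(\Ga)}\le CN_3^{5/3}.
\]
The worst boundary terms of $r_3$ are bounded by $C\|\nabla\ddot v\|_{L^2(\Ga)}^2$ and by
\[
C\|\nabla\dot v\|_\infty\|\nabla\dot v\|_{L^2(\Ga)}\|\nabla\ddot v\|_{L^2(\Ga)}\le CN_3^2.
\]
The terms \eqref{e:low} are bounded by H\"older's inequality, using \eqref{e:bdd} and $\|\ddot p\|_6+\|\nabla\ddot v\|_3\le CN_3$.

The terms \eqref{e:top} have the form $A:\nabla\dddot v$, where $A$ is one of
\[
\ddot p\star\nabla v,\qquad\dot p\star\nabla\dot v,\qquad\dot p\,\nabla v\star\nabla v,\qquad p\,\nabla v\star\nabla\dot v.
\]
In each case $\|A\|_{H^1}\le CN_3$. By \eqref{e:acc} and \eqref{e:div},
\[
\|\dive\dddot v\|_2+\|\curl\dddot v\|_2\le\|R_3\|_2+C\|\dddot v+\nabla\ddot p\|_{H^1}\le CN_3.
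\]
Lemma \ref{l:ibp} completes the proof.
\end{proof}

\section{Closing the energy estimates and proving the main theorems}\label{s:close}

\begin{proposition}\label{p:co2}
For $T/2\le t\le\tau$ we have $N_2^2\le C(e_2+X^{2-c})$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We estimate $p$. By \eqref{e:poinc} and Lemma \ref{l:G}, $\|p\|_{H^2}\le CX^{6/7}$. We have
\[
\Delta p=\operatorname{tr}(\nabla H)^2-\operatorname{tr}(\nabla v)^2.
\]
After extension, $\nabla v$ and $\nabla H$ are bounded in $B^{(\alpha-3)/2}_{\infty,\infty}$. The paraproduct and remainder estimates \cite[Section 2.8]{BCD} therefore give
\[
\|\Delta p\|_{H^{1/2+\alpha/4}}\le C\|(v,H)\|_{H^{3-\alpha/4}}\le CX^{1-c}.
\]
We apply Lemma \ref{l:rellich}, using $\nabla p=\partial_HH-\dot v$ and \eqref{e:HH}. This yields
\[
\|p\|_{H^{5/2}}+\|\nabla^2p\|_{L^2(\Ga)}\le C(e_2^{1/2}+X^{1-c}).
\]

\textbf{Step 2.} We estimate $\dot p$. Since $|E|\le CG^{7/2-c}$, \eqref{e:acc} gives $\|\nabla\dot p\|_2\le\|\ddot v\|_2+CX^{1-c}$. Moreover,
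\[
\|\dot p\|_{L^2(\Ga)}^2\le C\|q_1\|_2\|q_1\|_{H^1}\le CX^{12/7}.
\]
Thus $\|\dot p\|_{H^1}\le C(e_2^{1/2}+X^{1-c})$.

\textbf{Step 3.} We apply Lemma \ref{l:dc} with $k=2$ to $v$ and to $H$. For $g$ we take the right sides of \eqref{e:Qv} and \eqref{e:QH}. Recall that $\Delta v=-\curl\curl v$, and likewise for $H$. Every term other than $\|\dot p\|_{H^1}$ and the $H^2$ norms of the curls is then at most $CX^{1-c}$. Indeed, $\|(v,H)\|_{H^2}\le CX^{2/3}$, and the products which occur, including $\nabla\partial_Hp$, are bounded by $CG^{7/2-c}$. Hence $\|(v,H)\|_{H^3}\le C(e_2^{1/2}+X^{1-c})$.
\end{proof}

\begin{proposition}\label{p:co3}
If $N_2$ is bounded, then $N_3^2\le C(1+e_3)$.
\end{proposition}

\begin{proof}
We bound each term of $N_3$ by $C(e_3^{1/2}+N_3^{1-c})$, using \eqref{e:bdd} and \eqref{e:mid} throughout.

We have $\nabla\dot p=E-\ddot v$ and $\Delta\dot p=\dive E+R_2$. So Lemma \ref{l:rellich} bounds $\|\dot p\|_{H^{5/2}}+\|\nabla^2\dot p\|_{L^2(\Ga)}$. Next, \eqref{e:acc} bounds $\|\nabla\ddot p\|_2$, and \eqref{e:Qa} bounds $\|\ddot p\|_{L^2(\Ga)}$. Hence $\|\ddot p\|_{H^1}$ is controlled.

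Since $\curl\dot v=\partial_HJ+\nabla H\star\nabla H$, we have
\[
\|\dive\dot v\|_{H^2}+\|\curl\dot v\|_{H^2}\le C(1+\|J\|_{H^3}).
\]
Lemma \ref{l:dc} with $k=2$ and \eqref{e:Qa} then bound $\|\dot v\|_{H^3}$.

The right side of \eqref{e:Qv} has $H^2$ norm at most $C(1+\|\dot p\|_{H^2}+\|\curl v\|_{H^3})$. The same quantity bounds $\|\Delta\Q v\|_2$. By the $H^2$ estimate for the Dirichlet problem in a uniformly $C^2$ domain, it also bounds $\|\Q v\|_{H^2}$. Now
\[
\tn\cdot\nabla^3v(\tn,\tn,\tn)=\tn\cdot\nabla\Q v+\nabla\tn\star\nabla^2v.
\]
So Lemma \ref{l:dc} with $k=3$ bounds $\|v\|_{H^4}$. The same argument applies to $H$, by \eqref{e:QH} and $\|\partial_Hp\|_{H^2}\le C\|\nabla p\|_{H^2}$. Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
The convergence of $\eta$ is part of Lemma \ref{l:flow}. We prove the rest in three steps.

\textbf{Step 1.} Let $T/2\le t_0<\tau<T$. We integrate Proposition \ref{p:ddt} with $l=2$, and use Lemma \ref{l:err2} and Proposition \ref{p:co2}. This gives
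\[
X^2\le C(t_0)+CX^{2-c}+CX^2\int_{t_0}^T\Lambda\,dt .
\]
By Proposition \ref{p:H}, $\Lambda$ is integrable. We fix $t_0$ so that the last term is at most $X^2/2$. Then $X$ is bounded independently of $\tau$, so $N_2$ is bounded on $[0,T)$.

\textbf{Step 2.} By Proposition \ref{p:co3} and Lemma \ref{l:err3}, there is a constant $C_1$ with $N_3^2\le C(C_1+e_3+b_3)$. Also $\frac d{dt}(e_3+b_3)\le CN_3^2$, by Proposition \ref{p:ddt}. Gr\"onwall's inequality bounds $N_3$.

\textbf{Step 3.} Now $\nabla p=\partial_HH-\dot v$ is bounded in $H^3$. Hence $\A$ is bounded in $H^3(\Ga)$, and by Lemma \ref{l:mc} the graphs $h$ are bounded in $H^5$. The right side of
\[
\Delta_Bv_n=-\dot p-|B|^2v_n+\tg p\cdot v
\]
is bounded in $H^2(\Ga)$, so $v_n$ is bounded in $H^4(\Ga)$.

The surfaces $\Ga$ converge in $C^3$ to the embedded surface $\eta(T)(\Gamma_0)$. Let $\Gamma$ be a smooth surface sufficiently close to it in $C^2$. For $t$ near $T$, the surface $\Ga$ is then a normal graph over $\Gamma$. Its height function is bounded in $H^4$, and is smaller than $\mathcal R/2$. This proves (1), and (2) follows from Theorem A.
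\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Suppose that (1) fails. By Theorem \ref{t:1} and Theorem A, \eqref{e:hyp} cannot hold with $T=T_*$. It remains to show that finiteness of the pressure integral implies \eqref{e:hyp}.

Let $b=H(0)$, $F=\nabla\eta$ and $F^\pm=\nabla(\partial_t\pm\partial_b)\eta$. Since $(\partial_t^2-\partial_b^2)\eta=-\nabla p\circ\eta$, we have
\[
(\partial_t\mp\partial_b)F^\pm=\pm F^\pm\nabla b-(\nabla^2p\circ\eta)F,\qquad2\partial_tF=F^++F^- .
\]
Integrating along the flow of $\mp b$, we find, both in $L^\infty(\Omega_0)$ and in $C^\alpha(\Omega_0)$,
\[
\int_0^t\|\partial_tF\|\,dt'\le C+C\int_0^t(T_*-t')\|\nabla^2p\circ\eta\|\,\|F\|\,dt' .
\]
Gr\"onwall's inequality first bounds $F$ in $L^\infty$. Then $\|\nabla^2p\circ\eta\|_{C^\alpha}\le C\|\nabla^2p\|_{C^\alpha}$, and a second application gives $F\in L^\infty_tC^\alpha$ and $\partial_tF\in L^1_tC^\alpha$. Since $\nabla v\circ\eta=\partial_tF\,F^{-1}$ and $\det F=1$, this is \eqref{e:hyp}.
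\end{proof}

\section{Further discussion of Theorem \ref{t:2}}\label{s:disc}

The two alternatives can be merged. Suppose that the Lipschitz constant of $v$ with respect to the \emph{Euclidean} distance is integrable in time. Then $|\eta(t,y)-\eta(t,y')|\ge c|y-y'|$, and there is no self-intersection. So if $\|v\|_{\mathcal C^{1,\alpha}}$ is the least $C^{1,\alpha}(\R^3)$ norm of an extension of $v$, then
\[
T_*<\infty\quad\Longrightarrow\quad\int_0^{T_*}\|v\|_{\mathcal C^{1,\alpha}}\,dt=\infty\quad\text{for every }\alpha\in(0,1).
\]

One would like to take $\alpha=0$ in \eqref{e:hyp}. We have not been able to decide whether this is possible. Our argument uses $\alpha>0$ in several places, and most seriously in Proposition \ref{p:H}. There $F-I$ has to be a small multiplier on a space which embeds in $L^\infty$. For a Lipschitz velocity, $F-I$ is small only in $L^\infty$. It is then a small multiplier on the spaces $L^s$, and these do not control $\|\nabla H\|_\infty$.

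\appendix
\section{Some estimates at fixed time}

All the constants here are uniform over the domains $\Om$ of Lemma \ref{l:flow}.

Rychkov \cite{R} constructs, for a Lipschitz domain, one linear extension operator which is bounded on all Besov and Sobolev spaces in a given range of indices. He also characterizes these spaces by local means supported in the domain; in particular, \eqref{e:neg} controls the norm of $B^{\gamma-1}_{\infty,\infty}$. We write $u_\lambda$, $\lambda=1,2,4,\dots$, for the Littlewood--Paley pieces of the extension of $u$. Then, for $0\le\sigma\le4$,
\begin{equation}\label{e:LP}
\|u_\lambda\|_\infty\le C\min\big(\lambda^{1-\gamma}[u]_*,\ \lambda^{-1}\|u\|_{C^{1,\alpha}}\big),\qquad\|u_\lambda\|_2\le C\lambda^{-\sigma}\|u\|_{H^\sigma}.
\end{equation}
The usual product, embedding and interpolation inequalities follow by extension.

We have $\int_{\Om}(3p+x\cdot\nabla p)=\int_{\Ga}\A\,x\cdot\nu=2|\Ga|$. Poincar\'e's inequality therefore gives
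\begin{equation}\label{e:poinc}
\|p\|_s\le C(1+\|\nabla p\|_s),\qquad1<s<\infty .
\end{equation}

\begin{lemma}\label{l:mc}
Let $D'\Subset D$ be discs in a chart, $\sigma>0$ and $1<s\le\infty$. Then
\[
\|h\|_{B^{2+\sigma}_{s,s}(D')}\le C\big(1+\|\A\|_{B^\sigma_{s,s}(D)}\big).
\]
\end{lemma}

\begin{proof}
We have $-\dive\mathbf a(\nabla h)=\A$, where $\mathbf a(\xi)=\xi/\sqrt{1+|\xi|^2}$. After a cutoff, Bony's paralinearization theorem \cite[Section 2.8]{BCD} gives, for $\sigma'>0$,
\[
\|\mathbf a(\nabla h)-T_{\mathbf a'(\nabla h)}\nabla h\|_{B^{\sigma'+\alpha}_{s,s}}\le C\|\nabla h\|_{B^{\sigma'}_{s,s}} .
\]
The operator $\dive T_{\mathbf a'(\nabla h)}\nabla$ is elliptic, and has a parametrix whose remainder gains $\alpha$ derivatives. All the constants depend only on $\|\nabla h\|_{C^\alpha}$. Starting from $\sigma'=\alpha/2$, we gain $\alpha$ derivatives at a time on shrinking discs, until $\sigma'=1+\sigma$.
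\end{proof}

\begin{lemma}\label{l:nu}
There is an extension $\tn$ of $\nu$ which is bounded in $C^\alpha(\Om)$ and has length one in a neighbourhood of $\Ga$ of fixed width. For $2\le s<\infty$ it satisfies
\[
\|\nabla\tn\|_{2s}^{2s}+\|\nabla^2\tn\|_s^s\le C\big(1+\|\nabla p\|_s^s\big).
\]
If the graphs $h$ are bounded in $H^4$, then $\tn$ is bounded in $H^3$.
\end{lemma}

\begin{proof}
In a chart, we cut off $h$ and put $\theta(x',z)=(\zeta_{|z|}*h)(x')$ for $-1<z<0$, with $\zeta$ a radial mollifier. For small $\ep_0$, the map $\Phi(x',z)=(x',z+\theta)$ is bi-Lipschitz, and $\nabla\theta$ is bounded in $C^\alpha$. By Lemma \ref{l:mc}, the trace theorem and \eqref{e:poinc},
\[
\|\nabla^2\theta\|_{L^{2s}}^2\le C\|\theta\|_{W^{3,s}}\le C\|h\|_{B^{3-1/s}_{s,s}}\le C(1+\|\nabla p\|_s).
\]
The local extension is $\big((-\nabla'\theta,1)/\sqrt{1+|\nabla'\theta|^2}\,\big)\circ\Phi^{-1}$. Its first two derivatives are bounded by $C|\nabla^2\theta|$ and $C(|\nabla^3\theta|+|\nabla^2\theta|^2)$. If $h\in H^4$, then $\theta\in H^{9/2}$, which gives the last claim. We glue the local extensions by a partition of unity, and normalize the result where its length is at least $1/2$.
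\end{proof}

Let $W$ be $L^2$ or $Z$ on the half-space $\{x_3<0\}$. Let $u$ and $g$ be supported in the unit ball, with $g=u_3$ on $\{x_3=0\}$. Then
\begin{equation}\label{e:half}
\|\nabla u\|_W\le C_0\big(\|\dive u\|_W+\|\curl u\|_W+\|\nabla g\|_W\big).
\end{equation}
Indeed, $u_3-g$ solves a Dirichlet problem whose source is the divergence of a combination of $\dive u$, $\curl u$ and $\nabla g$. The gradient estimate for this problem holds in $L^s$ and in $W^{1,s}$, hence in $W$. This bounds $\nabla u_3$, and then $\partial_3u'$ and the horizontal divergence and curl of $u'$. The horizontal Riesz transforms give $\nabla'u'$.

\begin{lemma}\label{l:dc}
Let $k\in\{2,3\}$, and let $g\in H^1(\Om)$ be equal to $\nu\cdot\nabla^ku(\nu,\dots,\nu)$ on $\Ga$. Then
\[
\|u\|_{H^{k+1}}\le C\Big(\|\dive u\|_{H^k}+\|\curl u\|_{H^k}+\|g\|_{H^1}+\big\||\nabla\tn||\nabla^ku|\big\|_2+\|u\|_{H^k}\Big).
\]
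\end{lemma}

\begin{proof}
Take a chart so small that $|\tn-e_3|\le\ep_0$ in it, and let $U=\chi u$ for a cutoff $\chi$. Flattening by $(x',x_3-h(x'))$ shows that \eqref{e:half} holds in $L^2$ on $\{x_3<h\}$.

Taking $g=U_3$ there, we see that $\nabla U$ is controlled by $\partial_3U$, $\dive U$ and $\curl U$. We apply this $k$ times to derivatives of $U$. This reduces the bound for $\nabla^{k+1}U$ to a bound for $\nabla\partial_3^kU$.

Finally, we apply \eqref{e:half} to $\partial_3^kU$, extending the trace of its third component by
\[
\chi g+\partial_3^kU_3-\chi\,\tn\cdot\nabla^ku(\tn,\dots,\tn).
\]
In the gradient of this function, the derivatives of order $k+1$ contribute at most $C_0\ep_0|\nabla^{k+1}U|$, which is absorbed. We sum over the charts and an interior piece.
\end{proof}

\begin{lemma}\label{l:rellich}
For every $\ep>0$,
\[
\|f\|_{H^{5/2}}+\|\nabla^2f\|_{L^2(\Ga)}\le C(\ep)\Big(\|\nu\cdot\tg\nabla f\|_{L^2(\Ga)}+\|\Delta f\|_{H^{1/2+\ep}}+\|f\|_{H^2}\Big).
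\]
\end{lemma}

\begin{proof}
After subtracting the Newtonian potential of an extension of $\Delta f$, we may assume that $f$ is harmonic. For a harmonic function $u$ in a chart, the field $|\nabla u|^2e_3-2\partial_3u\nabla u$ is divergence free. With a cutoff $\chi\ge0$, this gives the Rellich estimate
\[
\int_{\Ga}\chi|\nabla'u|^2\le\int_{\Ga}\chi|\partial_3u|^2+C_0\ep_0\int_{\Ga}\chi|\nabla u|^2+C\|\nabla u\|_2^2 .
\]
We take $u=\partial_1f$ and $u=\partial_2f$. Since $\partial_3^2f=-\Delta'f$ and
\[
|\nabla'\partial_3f|\le|\nu\cdot\tg\nabla f|+C_0\ep_0|\nabla^2f|,
\]
this bounds $\|\nabla^2f\|_{L^2(\Ga)}$. A harmonic function in a Lipschitz domain satisfies $\|u\|_{H^{1/2}(\Om)}\le C\|u\|_{L^2(\Ga)}$ \cite[Section 5]{JK}. We apply this to $\nabla^2f$.
\end{proof}

\begin{lemma}\label{l:ibp}
For a matrix field $A$ and a vector field $u$,
\[
\Big|\int_{\Om}A:\nabla u\Big|\le C\int_{\Om}\big(|\nabla A|+(1+|\nabla\tn|)|A|\big)|u|+C\int_{\Om}|A|\big(|\dive u|+|\curl u|\big).
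\]
\end{lemma}

\begin{proof}
Away from $\Ga$ we integrate by parts directly. Near $\Ga$, where $|\tn|=1$, let $L_{kj}=\tn_k\partial_j-\tn_j\partial_k$. Then
\[
\partial_ju_i=\tn_kL_{kj}u_i+\tn_j\big(L_{ki}u_k+\tn_i\dive u+\tn_k(\partial_ku_i-\partial_iu_k)\big).
\]
The fields $L_{kj}$ are tangent to $\Ga$, so integrating them by parts produces no boundary term.
\end{proof}

\end{document}
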